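\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quiver rank loci and Kazhdan--Lusztig varieties]{Quiver rank loci, Kazhdan--Lusztig varieties and subword complexes}
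\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the Stanley--Reisner complex of a bipartite determinantal ideal is a vertex decomposable ball. We show that it is a subword complex, and that the variety is a Kazhdan--Lusztig variety of a Kac--Moody group. Both statements are proved for a family of loci attached to an arbitrary quiver without loops, which includes the components of all loci defined by rank conditions on consecutive blocks. We also determine the Gorenstein bipartite determinantal rings, and show that computing the multiplicity of a bipartite determinantal ring is $\#\mathrm{P}$-hard.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to place bipartite determinantal ideals, together with a much larger family of ideals coming from quivers, inside the theory of Schubert varieties. To do so we attach a Kac--Moody group to each quiver without loops and each dimension vector.

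We first fix the setting. Let $\kk$ be a field. Let $\Q$ be a quiver without loops, with arrows $h_1,\dots,h_r$, and let $\mm=(m_\gamma)$ assign a positive integer to each vertex. Put $E_\gamma=\kk^{m_\gamma}$, with standard basis $e_1,e_2,\dots$. A point $X$ of the representation space $\Rep(\Q,\mm)$ consists of a linear map $X^{(k)}:E_\beta\to E_\alpha$ for each arrow $h_k:\beta\to\alpha$. We write $x^{(k)}_{ij}$ for the coefficient of $e_{m_\alpha+1-i}$ in $X^{(k)}e_j$. (The rows are reversed only so that leading terms are diagonal rather than antidiagonal.) Let $L$ be the set of all triples $(i,j,k)$, listed by increasing $k$, then $i$, then $j$. Unless stated otherwise, initial ideals in $\kk[X]$ are taken for the lexicographic order in which later variables are larger.

Suppose $\Q$ is bipartite, so that each vertex is a source or a target but not both. For a target $\gamma$, let $A_\gamma$ be obtained by placing the matrices $[x^{(k)}_{ij}]$ of the arrows at $\gamma$ side by side, in order of increasing $k$. For a source $\gamma$, stack them from top to bottom instead. Given $\uu=(u_\gamma)$, the \emph{bipartite determinantal ideal} $I_{\Q,\mm,\uu}$ is generated by the $(u_\gamma+1)$-minors of the matrices $A_\gamma$. A monomial order is \emph{diagonal} if it selects the main diagonal of every minor of every $A_\gamma$. Our lexicographic order is diagonal.

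Illian and Li \cite{IL} proved that these minors form a Gr\"obner basis. For two vertices this, along with the Cohen--Macaulay property, is due to Fieldsteel and Klein \cite{FK}; see also \cite{CNS}. The main theorems of Li \cite{Li} describe the facets of the Stanley--Reisner complex $\Delta_{\Q,\mm,\uu}$ of the initial ideal as \emph{concurrent vertex maps}, and show that this complex is a vertex decomposable ball. The work of Kempf \cite{Ke} and L\H{o}rincz \cite{Lo} on collapsing of homogeneous bundles gives rational singularities and strong $F$-regularity. In another direction, orbit closures of type $A$ quivers are Kazhdan--Lusztig varieties \cite{Ze,LM,KR,XZ}, and Kazhdan--Lusztig varieties of reductive groups degenerate to subword complexes \cite{Kn08,Kn09}. Our results extend the Kazhdan--Lusztig picture to quivers of any representation type. The loci to which they apply are defined by linear algebra.

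\begin{definition}\label{def:jump}(Jump sequence)
Let $X\in\Rep(\Q,\mm)$. Start with the \emph{standard flag} $F_\gamma$ in each $E_\gamma$, in which $F_\gamma^t$ is spanned by the last $t$ basis vectors. Perform the following step for $k=1,\dots,r$. Write $h_k:\beta\to\alpha$, $m=m_\alpha$, $n=m_\beta$, and use the current flags to define
\begin{equation}\label{eq:update}
\begin{aligned}
K^t&=\ker X^{(k)}\cap F_\beta^t, & J^t&=X^{(k)}F_\beta^t &&(0\le t\le n),\\
K^{n+t}&=(X^{(k)})^{-1}F_\alpha^t, & J^{n+t}&=\im X^{(k)}+F_\alpha^t &&(0\le t\le m).
\end{aligned}
\end{equation}
Since $\dim K^t+\dim J^t=t$, exactly one of these two chains grows at each step. Replace $F_\beta$ by the complete flag formed by the $K^t$, replace $F_\alpha$ by the one formed by the $J^t$, and record the $n$-element set
$$D_k=\{t\in\{1,\dots,m+n\}: K^t\ne K^{t-1}\}.$$
A \emph{jump sequence} is any sequence $\tau=(D_1,\dots,D_r)$ of subsets of these sizes. We write $\tau(X)$ for the one just produced. The \emph{stratum} of $\tau$ is $\Omega_\tau^\circ=\{X:\tau(X)=\tau\}$, and $\Omega_\tau$ is its closure.
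\end{definition}

For a word $\qq$ in the simple reflections of a Coxeter group $W$ and $w\in W$, the \emph{subword complex} $\Delta(\qq,w)$ consists of the sets of positions whose complement contains a reduced word for $w$. Knutson and Miller \cite{KM} proved that it is vertex decomposable, and that it is a ball if $\qq$ is a reduced word for an element strictly greater than $w$ in the Bruhat order.

\begin{theorem}\label{thm:main}
Let $\Q$ be any quiver without loops, and let $\kk=\C$. There are a symmetric Kac--Moody group $G$ with Weyl group $W$, a reduced word $\qq$ for an element $z\in W$ with positions indexed by $L$, an isomorphism $\zeta:\Rep(\Q,\mm)\to BzB/B$, and an injection $\tau\mapsto w_\tau$ from jump sequences to $W$, such that the following hold for every $\tau$.

{\rm(a)} $\zeta(\Omega_\tau)$ is the Kazhdan--Lusztig variety $\overline{B^-w_\tau B/B}\cap BzB/B$. It is nonempty, irreducible, normal and Cohen--Macaulay, has rational singularities, and has codimension $\ell(w_\tau)$. Moreover $\Omega_\tau=\bigsqcup_{w_\sigma\ge w_\tau}\Omega^\circ_\sigma$.

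{\rm(b)} The initial ideal of $\Omega_\tau$ is the Stanley--Reisner ideal of $\Delta(\qq,w_\tau)$. This complex is vertex decomposable, and it is a ball unless $\Omega_\tau$ is a point.
\end{theorem}

All of these objects are constructed explicitly in \S\ref{sec:KM}. To state the consequences for ideals of minors, we enlarge the class of bipartite determinantal ideals.

\begin{definition}\label{def:interval}
Let $\Q$ be bipartite. An \emph{interval condition} is a triple $(\gamma,S,u)$, where $S$ is a nonempty set of consecutive blocks of $A_\gamma$ and $u\ge0$. For a finite set $\R$ of interval conditions, let $I_\R$ be generated by the $(u+1)$-minors of the submatrix of $A_\gamma$ formed by $S$, for all $(\gamma,S,u)\in\R$. We call $\R$ \emph{laminar} if any two of its sets $S$ at the same vertex are nested or disjoint.
\end{definition}

\begin{theorem}\label{thm:rank}
Let $\kk$ be any field and let $\R$ be any finite set of interval conditions.

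{\rm(a)} The defining minors of $I_\R$ form a Gr\"obner basis for every diagonal order. Hence $I_\R$ is radical, and the complex $\Delta_\R$ of its initial ideal does not depend on $\kk$.

{\rm(b)} Over $\C$, every irreducible component of $V(I_\R)$ is one of the varieties $\Omega_\tau$, and $\Delta_\R$ is the union of the corresponding complexes $\Delta(\qq,w_\tau)$.

{\rm(c)} If $\R$ is laminar, then $I_\R$ is prime and Cohen--Macaulay, and $\Delta_\R$ is a single subword complex $\Delta(\qq,w_\tau)$.
\end{theorem}

Taking one condition per vertex, with $S$ the set of all blocks, we obtain the following strengthening of the results of \cite{Li}.

\begin{corollary}\label{cor:Li}
Every complex bipartite determinantal variety is a Kazhdan--Lusztig variety, and $\Delta_{\Q,\mm,\uu}=\Delta(\qq,w)$ for some $w\in W$. Thus the concurrent vertex maps are exactly the complements of the reduced subwords of $\qq$ with product $w$.
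\end{corollary}

Li \cite[\S5.3]{Li} asked which bipartite determinantal ideals are Gorenstein. Let $v_\gamma$ be the sum of $u_\delta$ over the arrows at $\gamma$, where $\delta$ is the other end of the arrow. As in \cite{Li}, one may assume
\begin{equation}\label{eq:normal}
0<u_\gamma\le\min(m_\gamma,v_\gamma)\quad\text{for all }\gamma .
\end{equation}
Call $\gamma$ \emph{essential} if $u_\gamma<\min(m_\gamma,v_\gamma)$. Put $u'_\gamma=u_\gamma$ if $\gamma$ is essential and $u'_\gamma=m_\gamma$ otherwise. Define $v'_\gamma$ from $\uu'$ in the same way as $v_\gamma$ from $\uu$.

\begin{theorem}\label{thm:Gor}
Let $\Q$ be a connected bipartite quiver with at least two arrows, and assume \eqref{eq:normal}. Over any field, $\kk[X]/I_{\Q,\mm,\uu}$ is Gorenstein if and only if $m_\gamma=v'_\gamma$ for every essential vertex $\gamma$. If $\kk$ is algebraically closed, its divisor class group is free, with a basis indexed by the essential vertices.
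\end{theorem}

This is a complete answer. A disconnected quiver gives a tensor product of rings, and a single arrow gives a classical determinantal ring, for which the answer is known \cite{BCRV}. The case of two vertices with $\uu=(1,1)$ was settled by Biermann, De Negri, Gasanova, Musapa\c{s}ao\u{g}lu and Roy \cite{BDGMR}. The case of two vertices, two arrows, $\uu=(t,t)$ and $\mm=(2t,2t)$ proves a conjecture of Conca, De Negri and Stojanac \cite[Conjecture 4.9]{CNS}. Li also asked for a determinantal formula for the multiplicity. Proposition \ref{prop:hard} shows that no efficiently computable one exists for general quivers unless $\mathrm{FP}=\#\mathrm{P}$.

The construction draws on several known ideas. Dynkin diagrams are enlarged to model stratified spaces in the theory of Bruhat atlases \cite{BH,Hu}. Our way of moving type $A$ subdiagrams is the elementary step of Brink and Howlett \cite{BrH}. The resulting factorizations are of the Billey--Postnikov kind studied in \cite{RS}, and the step-by-step analysis of strata is in the spirit of Deodhar \cite{De}. For type $A$ quivers, the flags \eqref{eq:update} refine the filtrations of Carlsson and de Silva \cite{CdS}.

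In \S2 we construct $G$ and prove Theorem \ref{thm:main}(a). In \S3 we compute initial ideals and prove Theorems \ref{thm:main}(b) and \ref{thm:rank}. In \S4 we treat the Gorenstein property and the multiplicity. In \S5 we give examples, show that the natural further extensions are false, and list some questions.

\section{Jump sequences and Kac--Moody groups}\label{sec:KM}

\subsection{Notations}
In this section $\kk=\C$. A finite simple graph with node set $\Sigma$ defines a symmetric generalized Cartan matrix. Let $G$ be its Kac--Moody group as in \cite[Chapters 6, 7]{Ku02}, with opposite Borel subgroups $B,B^-$, torus $T$ and Weyl group $W$. A node $p$ has a simple reflection $s_p$ with lift $\dot s_p$, and a root subgroup $\varepsilon_p:\C\to B$. For $\Sigma'\subseteq\Sigma$, let $W_{\Sigma'}$ be the parabolic subgroup and $W^{\Sigma'}$ the set of minimal representatives of $W/W_{\Sigma'}$. An induced path with $d-1$ ordered nodes gives a homomorphism $\SL_d\to G$ respecting simple root subgroups, and an inclusion $S_d\subseteq W$.

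Define $\pi:G/B\to W$ by the Birkhoff decomposition: $\pi(gB)=w$ if $g\in B^-\dot wB$. The set $\{\pi\ge w\}$ is the closure of $B^-wB/B$. For a reduced word $\qq=(p_1,\dots,p_d)$ of $z$, put
$$g_\qq(c)=\varepsilon_{p_1}(c_1)\dot s_{p_1}\cdots\varepsilon_{p_d}(c_d)\dot s_{p_d},\qquad
Z_w=\{c\in\C^d:\pi(g_\qq(c)B)\ge w\}.$$
The map $c\mapsto g_\qq(c)B$ is an isomorphism onto $BzB/B$. It identifies $Z_w$ with a Kazhdan--Lusztig variety, which is open in a Richardson variety. We use the following known facts \cite{Ku17}, \cite[\S3]{KS}.

\begin{proposition}\label{prop:Rich}
$Z_w$ is nonempty if and only if $w\le z$. In that case it is irreducible of codimension $\ell(w)$, normal and Cohen--Macaulay, and has rational singularities. The locus $\{\pi=w\}$ is dense in it.
\end{proposition}

\subsection{The diagram and the word}
We build a graph in $r$ steps. At each stage, every vertex $\gamma$ of $\Q$ owns a \emph{chain}, that is, an induced path with $m_\gamma-1$ ordered nodes. Different chains are disjoint and have no edge between them. At the start the graph is the disjoint union of the chains.

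In step $k$, with $h_k:\beta\to\alpha$, $m=m_\alpha$ and $n=m_\beta$, add a new node $\nu_k$. Join it to the last node of the chain of $\alpha$ and to the first node of the chain of $\beta$, omitting an edge if the chain is empty. This gives an induced path
$$(p^k_1,\dots,p^k_{m+n-1})=(\text{chain of }\alpha,\ \nu_k,\ \text{chain of }\beta).$$
Keep the graph, but reassign the nodes of this path by the rule
$$(p^k_1,\dots,p^k_{m+n-1})=(\text{new chain of }\beta,\ \rho_k,\ \text{new chain of }\alpha).$$
The node $\rho_k=p^k_n$ is \emph{retired}: it belongs to no later chain or path. The other chains are unchanged, and they are not adjacent to the path. So the stated properties of the chains persist. Later steps add no edge between existing nodes, so all these paths are induced in the final graph.

Let $G$ be the group of the final graph, with node set $\Sigma$, and put $\Sigma_k=\Sigma\setminus\{\rho_1,\dots,\rho_k\}$. Let $\phi_k:\SL_{m+n}\to G$ come from the $k$-th path. Let $\psi_k:\prod_\gamma\SL(E_\gamma)\to G$ come from the chains after step $k$. Define $\qq$ to be the word whose letter in position $(i,j,k)\in L$ is $p^k_{m-i+j}$.

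For an $n$-subset $D$ of $\{1,\dots,m+n\}$, let $y(D)\in S_{m+n}$ be the permutation that is increasing on $\{1,\dots,n\}$ and on $\{n+1,\dots,n+m\}$, and maps $\{1,\dots,n\}$ onto $\{m+n+1-t:t\in D\}$. These are the minimal representatives of $S_{m+n}/(S_n\times S_m)$. The largest is $y(\{1,\dots,n\})$, and the $mn$ letters of $\qq$ with third index $k$ form its usual row-by-row reduced word. For $\tau=(D_1,\dots,D_r)$, let $y_k\in W$ be the image of $y(D_k)$ under the $k$-th path, and put
$$w_k=y_1\cdots y_k,\qquad w_\tau=w_r.$$

\begin{lemma}\label{lem:words}
We have $w_k\in W^{\Sigma_k}$ and $\ell(w_k)=\ell(y_1)+\dots+\ell(y_k)$. The map $\tau\mapsto w_\tau$ is injective, the word $\qq$ is reduced, and its product $z$ satisfies $w_\tau\le z$ for all $\tau$.
\end{lemma}
\begin{proof}
The $k$-th path lies in $\Sigma_{k-1}$, so $y_k\in W_{\Sigma_{k-1}}$. By induction $w_{k-1}\in W^{\Sigma_{k-1}}$. Thus $w_k=w_{k-1}y_k$ is a parabolic factorization. Hence lengths add, $w_k$ determines both factors, and $w_k$ and $y_k$ have the same right descents in $\Sigma_{k-1}$. The only possible right descent of $y_k$ is $\rho_k$, so $w_k\in W^{\Sigma_k}$. Choosing every $y_k$ largest shows that $\qq$ is reduced. Every $w_\tau$ is the product of a subword of $\qq$.
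\end{proof}

\subsection{The isomorphism $\zeta$}
In the bases $e_1,e_2,\dots$, define
$$M_k=\kappa_k\begin{bmatrix}X^{(k)}&I_m\\ I_n&0\end{bmatrix}
=\begin{bmatrix}I_m&X^{(k)}\\0&I_n\end{bmatrix}\cdot\kappa_k\begin{bmatrix}0&I_m\\ I_n&0\end{bmatrix},$$
where the constant $\kappa_k$ is chosen so that $\det M_k=1$. Put
$$g_k(X)=\phi_1(M_1)\cdots\phi_k(M_k),\qquad \zeta(X)=g_r(X)B.$$

\begin{lemma}\label{lem:coords}
We have $\zeta(X)=g_\qq(c)B$, where each $c_{(i,j,k)}$ is a fixed nonzero multiple of $x^{(k)}_{ij}$. In particular, $\zeta$ is an isomorphism onto $BzB/B$.
\end{lemma}
\begin{proof}
Multiply in $\SL_{m+n}$ the factors of $g_\qq(c)$ with third index $k$, and move the lifts $\dot s_p$ to the right. The letter $(i,j,k)$ contributes an elementary matrix with entry $\pm c_{(i,j,k)}$ in position $(m+1-i,m+j)$. The lifts multiply to a monomial matrix representing $y(\{1,\dots,n\})$. So $M_k$ is this product, up to signs of the variables and a constant diagonal factor on the right. Moving these torus factors to the right end of $g_r(X)$ only rescales the variables.
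\end{proof}

From now on we identify $Z_w$ with a subvariety of $\Rep(\Q,\mm)$. Let $P_k$ be the standard parabolic subgroup of $G$ attached to $\Sigma_k$, and let $N_k$ be its pro-unipotent radical. Then $1=N_0\subseteq N_1\subseteq\dots\subseteq N_r$. The next proposition is the key step.

\begin{proposition}\label{prop:key}
Let $\tau=\tau(X)$. For $0\le k\le r$ there is $a=(a_\gamma)\in\prod_\gamma\SL(E_\gamma)$ such that
$$g_k(X)\in B^-\,\dot w_k\,\psi_k(a)\,N_k,$$
and such that the flag in $E_\gamma$ after step $k$ of Definition \ref{def:jump} is the image of the standard flag under $a_\gamma^{-1}$.
\end{proposition}
\begin{proof}
For $k=0$ take $a=1$. Suppose $a$ works for $k-1$. Write $\psi_{k-1}(a)=\phi_k(\diag(a_\alpha,a_\beta))\,\psi'$, where $\psi'$ collects the factors at the other vertices. The element $\psi'$ commutes with the image of $\phi_k$. That image lies in $P_{k-1}$, so it normalizes $N_{k-1}$. Therefore
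$$g_k(X)\in B^-\,\dot w_{k-1}\,\phi_k(M)\,\psi'\,N_{k-1},\qquad M=\diag(a_\alpha,a_\beta)M_k.$$
By the Birkhoff decomposition of $\SL_{m+n}$ we can write
\begin{equation}\label{eq:birk}
M=b\,\dot y(D)\,\diag(a'_\beta,a'_\alpha)\,\eta,\qquad \eta=\begin{bmatrix}I_n&*\\0&I_m\end{bmatrix},
\end{equation}
for some $n$-subset $D$, with $b$ lower triangular, $a'_\beta\in\SL_n$ and $a'_\alpha\in\SL_m$. (Diagonal factors have been absorbed into $b$.) Put $a'_\gamma=a_\gamma$ at the other vertices. We have three facts:

-- $\dot w_{k-1}\phi_k(b)\dot w_{k-1}^{-1}\in B^-$, because $w_{k-1}\in W^{\Sigma_{k-1}}$;

-- $\phi_k(\diag(a'_\beta,a'_\alpha))\psi'=\psi_k(a')$, by the definition of the new chains;

-- $\phi_k(\eta)\in N_k$, because each root occurring in $\eta$ involves $\rho_k$.

\noindent Hence $g_k(X)\in B^-\dot w_{k-1}\phi_k(\dot y(D))\psi_k(a')N_k$. It remains to identify $D$ and the new flags.

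View $M$ as a map $E_\beta\oplus E_\alpha\to E_\alpha\oplus E_\beta$. Let $\Phi$ be the inverse image under $M$ of the standard flag of $\C^{m+n}$. We compute in two ways the flags that $\Phi$ induces on the subspace $E_\beta$ and on the quotient $E_\alpha$.

By induction, $\diag(a_\alpha,a_\beta)^{-1}$ takes the standard flag to the flag with members $0\oplus F_\beta^t$ and $F_\alpha^t\oplus E_\beta$, where $F_\alpha,F_\beta$ are the flags before step $k$. Up to a scalar, $M_k^{-1}(\omega,\xi)=(\xi,\omega-X^{(k)}\xi)$. So $\Phi^t\cap E_\beta=K^t$ and the image of $\Phi^t$ in $E_\alpha$ is $J^t$, exactly as in \eqref{eq:update}.

Now use \eqref{eq:birk}. The matrix $b$ fixes the standard flag. Applying $\dot y(D)^{-1}$ gives a coordinate flag whose intersection with $E_\beta$ grows exactly at the steps in $D$. This coordinate flag induces the standard flags on $E_\beta$ and $E_\alpha$, since $y(D)$ is increasing on both blocks. Finally, $\eta$ acts trivially on the subspace and on the quotient. So $D=D_k$, and the new flags are the images of the standard flags under $(a'_\beta)^{-1}$ and $(a'_\alpha)^{-1}$.
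\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Proposition \ref{prop:key}, $g_r(X)\in B^-\dot w_{\tau(X)}P_r$. Hence $\pi(\zeta(X))$ lies in the coset $w_{\tau(X)}W_{\Sigma_r}$, whose minimal element is $w_{\tau(X)}$. Projection to minimal coset representatives preserves the Bruhat order. So $\pi(\zeta(X))\ge w_\tau$ if and only if $w_{\tau(X)}\ge w_\tau$, that is,
$$Z_{w_\tau}=\bigsqcup_{w_\sigma\ge w_\tau}\Omega^\circ_\sigma .$$
By the injectivity in Lemma \ref{lem:words}, $\Omega_\tau^\circ$ contains the locus $\{\pi=w_\tau\}$. Since $w_\tau\le z$, Proposition \ref{prop:Rich} gives $\Omega_\tau=Z_{w_\tau}$ and the remaining assertions.
\end{proof}

There are finitely many strata, and each is irreducible. So we obtain a criterion that requires no computation in $W$.

\begin{corollary}\label{cor:criterion}
If a subset of $\Rep(\Q,\mm)$ is a union of strata, then every irreducible component of its closure is one of the varieties $\Omega_\tau$.
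\end{corollary}

\section{Properties of the simplicial complexes}

\subsection{Initial ideals of Kazhdan--Lusztig varieties}
For reductive groups, the next proposition is due to Knutson \cite{Kn08,Kn09}; see \cite{EH} for affine type $A$. We need it for Kac--Moody groups, so we give a proof along Knutson's lines. It uses the following theorem, due to Knutson \cite{Kn09} and, over arbitrary fields, to Seccia \cite{Se}.

\begin{quote}
\emph{Let $\theta$ be a polynomial whose initial monomial is the product of all the variables. Then every ideal obtained from $\langle\theta\rangle$ by repeatedly taking sums, intersections and minimal primes has a squarefree initial ideal.}
\end{quote}

\begin{proposition}\label{prop:degen}
Let $\qq=(p_1,\dots,p_d)$ be a reduced word for $z$ in the Weyl group of a symmetric Kac--Moody group. For the lexicographic order with $c_d>\dots>c_1$ and any $w\in W$, the ideal $\init I(Z_w)$ is the Stanley--Reisner ideal of $\Delta(\qq,w)$.
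\end{proposition}
\begin{proof}
If $w\not\le z$, both ideals are the unit ideal. If $w=1$, both are zero. Assume $1<w\le z$.

\smallskip
\noindent\emph{Step 1: the initial ideal is squarefree.} For a node $p$, let $\xi_p$ be a highest weight vector of the fundamental representation attached to $p$. Let $\theta_p(c)$ be the coefficient of $\xi_p$ in $g_\qq(c)\xi_p$. By the Birkhoff decomposition, $\theta_p$ vanishes exactly on $Z_{s_p}$. The element $\varepsilon_{p'}(c)\dot s_{p'}$ fixes $\xi_p$ if $p'\ne p$, and sends it to $\pm c\,\xi_p+\dot s_p\xi_p$ if $p'=p$. By induction on $d$, the initial monomial of $\theta_p$ is $\prod_{l:\,p_l=p}c_l$. So $\theta=\prod_p\theta_p$ has initial monomial $c_1\cdots c_d$.

If $\ell(w)=1$, then $I(Z_w)$ is a minimal prime of $\langle\theta\rangle$. If $\ell(w)\ge2$, deleting the first or the last letter of a reduced word for $w$ gives two distinct elements $w',w''<w$ of length $\ell(w)-1$. By Proposition \ref{prop:Rich}, $I(Z_w)$ is a minimal prime of $I(Z_{w'})+I(Z_{w''})$. By induction on $\ell(w)$, the quoted theorem applies to $I(Z_w)$.

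\smallskip
\noindent\emph{Step 2: the last letter.} We identify the complex by induction on $d$. Put $s=s_{p_d}$. Let $\qq'$ be $\qq$ without its last letter, and let $Z'_x\subseteq\C^{d-1}$ be the corresponding varieties. Extend $c\mapsto g_\qq(c)B$ to $\C^{d-1}\times\mathbb P^1$ by sending $(c',\infty)$ to $g_{\qq'}(c')B$. Each line $\{c'\}\times\mathbb P^1$ maps isomorphically onto a translate of $P_s/B$, where $P_s$ is the minimal parabolic subgroup. By the Birkhoff decomposition, this translate is $b\dot xP_s/B$ for some $b\in B^-$ and some $x<xs$. So on the line, $\pi$ equals $xs$ at exactly one point and equals $x$ elsewhere.

Suppose $ws>w$. By the lifting property of the Bruhat order, $x\ge w$ if and only if $xs\ge w$. So $Z_w=Z'_w\times\C$. Likewise $\Delta(\qq,w)$ is the cone over $\Delta(\qq',w)$, and we are done by induction.

Suppose $ws<w$. Let $\overline Z$ be the closure of $Z_w$ in $\C^{d-1}\times\mathbb P^1$, so $\pi\ge w$ on $\overline Z$. We claim that
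\begin{equation}\label{eq:gvd}
\mathrm{pr}_1(\overline Z)=Z'_{ws},\qquad \overline Z\cap(\C^{d-1}\times\{\infty\})=Z'_w\times\{\infty\}.
\end{equation}
If a line meets $\overline Z$, then $xs\ge w$, so $x\ge ws$ and $c'\in Z'_{ws}$. If $\pi(c',\infty)=ws$, then the line has a finite point with $\pi=w$. Such $c'$ are dense in $Z'_{ws}$ and $\mathrm{pr}_1$ is proper, so the first equality holds. In the second, the inclusion $\subseteq$ is clear. Conversely, suppose $\pi(c',\infty)=w$. Then the line meets $\overline Z$, by the first equality, and $\infty$ is its only point with $\pi\ge w$. So $(c',\infty)\in\overline Z$. Such $c'$ are dense in $Z'_w$, which proves \eqref{eq:gvd}.

Let $I_0=I(Z_w)\cap\C[c_1,\dots,c_{d-1}]$, and let $I_\infty$ be the ideal of leading coefficients, with respect to $c_d$, of elements of $I(Z_w)$. Their zero sets are the two sets in \eqref{eq:gvd}. Let $\Delta$ be the complex of $\init I(Z_w)$, which exists by Step 1. Since the order is lexicographic, $\init I_0$ and $\init I_\infty$ are the Stanley--Reisner ideals of the deletion and the link of $d$ in $\Delta$. Thus $I_0$ and $I_\infty$ are radical, so $I_0=I(Z'_{ws})$ and $I_\infty=I(Z'_w)$. By induction, the deletion is $\Delta(\qq',ws)$ and the link is $\Delta(\qq',w)$. These are also the deletion and the link of $d$ in $\Delta(\qq,w)$, so $\Delta=\Delta(\qq,w)$.
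\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Rescaling variables does not change initial ideals. So the first assertion follows from part (a), Lemma \ref{lem:coords} and Proposition \ref{prop:degen}. The second follows from \cite{KM}, since $w_\tau=z$ only when $\Omega_\tau$ is a point.
\end{proof}

\subsection{Rank conditions}
Consider a subspace $U\subseteq E_\gamma$ depending on $X$. We say that $U$ is \emph{tracked after step $k$} if it is a member of the flag at $\gamma$ after that step, and its dimension depends only on $\tau(X)$. The subspaces $0$ and $E_\gamma$ are always tracked. A tracked subspace stays tracked during any step whose arrow is not incident to its vertex.

\begin{lemma}\label{lem:track}
Let $h_k:\beta\to\alpha$, and let $U$ be tracked after step $k-1$. If $U\subseteq E_\beta$, then $\ker X^{(k)}\cap U$ and $X^{(k)}U$ are tracked after step $k$. If $U\subseteq E_\alpha$, then so are $(X^{(k)})^{-1}U$ and $\im X^{(k)}+U$.

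Consequently, for bipartite $\Q$, the rank of any set of consecutive blocks of $A_\gamma$ is constant on each stratum.
\end{lemma}
\begin{proof}
These subspaces are $K^t$ and $J^t$, where $t=\dim U$ in the first case and $t=m_\beta+\dim U$ in the second. Their dimensions are determined by $t$ and $D_k$, since $\dim K^t=|D_k\cap\{1,\dots,t\}|$. For consecutive blocks at a target, start with $U=0$ just before the first block and add the images one at a time. At a source, start with $U=E_\gamma$ and intersect with the kernels one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
First let $\kk=\C$ and use the lexicographic order. Let $I_1,\dots,I_s$ be the ideals of the individual conditions. Each is a classical determinantal ideal, so it is prime and its minors form a Gr\"obner basis \cite{St,BCRV}. By Lemma \ref{lem:track} and Corollary \ref{cor:criterion}, $I_l=I(Z_{x_l})$ for some $x_l\in W$. By Proposition \ref{prop:degen}, the ideal $\mathfrak a=\sum_l\init I_l$ generated by the diagonal terms is the Stanley--Reisner ideal of
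$$\Delta=\bigcap_l\Delta(\qq,x_l).$$

Let $C\in\Delta$. Let $\delta$ be the Demazure product of the letters outside $C$, that is, the greatest product of a subword of these letters. Then $\delta\ge x_l$ for all $l$, so $Z_\delta\subseteq V(I_\R)$. Also $C\in\Delta(\qq,\delta)$. By Proposition \ref{prop:degen}, no monomial with support $C$ lies in $\init I(Z_\delta)$, and this ideal contains $\init\sqrt{I_\R}$. Therefore
$$\mathfrak a\subseteq\init I_\R\subseteq\init\sqrt{I_\R}\subseteq\mathfrak a .$$
So the minors form a Gr\"obner basis and $\Delta_\R=\Delta$. They have integer coefficients and leading coefficients $\pm1$, so their $S$-polynomials reduce to zero over $\mathbb Z$. Hence they form a Gr\"obner basis over every field. For any other diagonal order, the initial ideal contains $\mathfrak a$ and has the same Hilbert function, so it equals $\mathfrak a$. This proves (a).

The components of $V(I_\R)$ have the form $\Omega_\tau$ by Corollary \ref{cor:criterion}. For each of them $w_\tau\ge x_l$ for all $l$, so $\Delta(\qq,w_\tau)\subseteq\Delta$. Conversely, with $C$ and $\delta$ as above, $Z_\delta$ lies in some component $\Omega_\tau$. Then $\delta\ge w_\tau$, so $C\in\Delta(\qq,w_\tau)$. This proves (b).

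For (c), we show that $V(I_\R)$ is irreducible over any algebraically closed field. Put $\bar E_\gamma=E_\gamma$ for a target and $\bar E_\gamma=E_\gamma^*$ for a source, so that $X^{(k)}\in\bar E_\alpha\otimes\bar E_\beta$. Without changing the zero set, we may assume that each pair $(\gamma,S)$ occurs at most once, with a bound $u_{\gamma,S}\le m_\gamma$, and that $u_{\gamma,S}\le u_{\gamma,S'}$ whenever $S\subseteq S'$. Consider families of subspaces $U_{\gamma,S}\subseteq\bar E_\gamma$ of dimension $u_{\gamma,S}$, with $U_{\gamma,S}\subseteq U_{\gamma,S'}$ whenever $S\subseteq S'$. By laminarity they form an iterated Grassmannian bundle. Over it, take the vector bundle with fibre
$$\bigoplus_k U_\alpha(k)\otimes U_\beta(k),$$
where $U_\gamma(k)$ is the subspace of the smallest $S$ at $\gamma$ containing the $k$-th block, or $\bar E_\gamma$ if there is none. Its total space is irreducible and maps into $V(I_\R)$. The map is onto: given $X$, choose the $U_{\gamma,S}$ from the largest $S$ downwards, each containing the span in $\bar E_\gamma$ of the blocks in $S$.

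By (a), $I_\R$ is prime. By (b), $\Delta_\R$ is a single subword complex. It is therefore shellable, so $I_\R$ is Cohen--Macaulay over every field.
\end{proof}

\section{Gorenstein property and multiplicity}

\begin{proof}[Proof of Theorem \ref{thm:Gor}]
The Gorenstein property is unaffected by field extension, so assume that $\kk$ is algebraically closed. Let $Y=V(I_{\Q,\mm,\uu})$. By Theorem \ref{thm:rank}, its coordinate ring is $\kk[X]/I_{\Q,\mm,\uu}$ and is a Cohen--Macaulay domain.

We first show that the conditions at the essential vertices imply the others. The condition at $\gamma$ is vacuous if $u_\gamma=m_\gamma$. Suppose $u_\gamma=v_\gamma$, and let $\delta$ be a neighbour of $\gamma$. If $u_\delta=v_\delta$, then $u_\gamma=v_\gamma\ge u_\delta=v_\delta\ge u_\gamma$. This forces a single arrow to be the only arrow at both $\gamma$ and $\delta$, contrary to hypothesis. So $\delta$ is essential or $u_\delta=m_\delta$. In either case each block joining $\gamma$ to $\delta$ has rank at most $u_\delta$. Summing over the blocks gives $\rank A_\gamma\le v_\gamma=u_\gamma$.

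Let $\mathbb G=\prod_\gamma\mathrm{Gr}(u'_\gamma,\bar E_\gamma)$, with tautological subbundles $\mathcal S_\gamma$. The factors at nonessential vertices are points. Let $\widetilde Y$ be the total space of
$$\mathcal E=\bigoplus_{h_k:\beta\to\alpha}\mathcal S_\alpha\otimes\mathcal S_\beta .$$
By the previous paragraph, the natural map $\widetilde Y\to\Rep(\Q,\mm)$ has image $Y$. It is an isomorphism over the open set $Y^\circ$ where $\rank A_\gamma=u_\gamma$ for every essential $\gamma$, because there $\mathcal S_\gamma$ is recovered as the span of $A_\gamma$.

For essential $\gamma$, the restriction of $A_\gamma$ to a fibre of $\mathcal E$ is a generic $u_\gamma\times v'_\gamma$ matrix (or its transpose), and $v'_\gamma\ge v_\gamma>u_\gamma$. So it drops rank in codimension $v'_\gamma-u_\gamma+1\ge2$. Hence the smooth variety $Y^\circ$ has complement of codimension at least $2$ in $\widetilde Y$, and therefore also in $Y$. By Serre's criterion $Y$ is normal, and
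$$\mathrm{Cl}(Y)=\mathrm{Pic}(Y^\circ)=\mathrm{Pic}(\widetilde Y)=\mathrm{Pic}(\mathbb G)=\bigoplus_{\gamma\text{ essential}}\mathbb Z\,[\det\mathcal S_\gamma].$$
We have $\omega_{\mathbb G}=\bigotimes_\gamma(\det\mathcal S_\gamma)^{m_\gamma}$ and $\det\mathcal E=\bigotimes_\gamma(\det\mathcal S_\gamma)^{v'_\gamma}$. The canonical bundle of $\widetilde Y$ is the pullback of $\omega_{\mathbb G}\otimes(\det\mathcal E)^{-1}$. So the canonical class of $Y$ is
$$\sum_{\gamma\text{ essential}}(m_\gamma-v'_\gamma)\,[\det\mathcal S_\gamma].$$
A standard graded normal Cohen--Macaulay domain is Gorenstein exactly when its canonical class vanishes.
\end{proof}

\begin{proposition}\label{prop:hard}
Computing the multiplicity of $\kk[X]/I_{\Q,\mm,\uu}$, or equivalently the number of concurrent vertex maps, is $\#\mathrm P$-hard under polynomial-time Turing reductions. This remains true when $m_\gamma\le2$ and $u_\gamma=1$ for all $\gamma$.
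\end{proposition}
\begin{proof}
Let $H$ be a simple bipartite graph on $n\ge1$ vertices, and let $d>n$. Attach leaves so that every vertex of $H$ has degree $d$, and orient the result as a bipartite quiver. Take $m_\gamma=2$ on $H$, $m_\gamma=1$ on the leaves, and all $u_\gamma=1$. Then $\uu'=\uu$.

As in the previous proof, the total space of $\mathcal E$ over $\mathbb G=(\mathbb P^1)^n$ maps birationally onto $Y$. So the multiplicity is the Segre number $\int_{\mathbb G}c(\mathcal E)^{-1}$. Let $\xi_\gamma$ be the hyperplane class at $\gamma$, with $\xi_\gamma=0$ at a leaf. Since $\xi_\gamma^2=0$,
$$c(\mathcal E)^{-1}=\prod_{h_k:\beta\to\alpha}\frac1{1-\xi_\alpha-\xi_\beta}
=\prod_{h_k:\beta\to\alpha}\big((1+\xi_\alpha)(1+\xi_\beta)+\xi_\alpha\xi_\beta\big).$$
In a nonzero term of the expansion, the edges at which $\xi_\alpha\xi_\beta$ is chosen form a matching $\mathcal M$ of $H$. Each uncovered vertex of $H$ then contributes a factor $d$ to the coefficient of $\prod_{\gamma\in H}\xi_\gamma$. So the multiplicity is
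$$\sum_{\mathcal M}d^{\,n-2|\mathcal M|}.$$
This is a polynomial in $d$ of degree $n$, whose constant term is the number of perfect matchings of $H$. Its values at $d=n+1,\dots,2n+1$ determine it by interpolation. Counting perfect matchings in bipartite graphs is $\#\mathrm P$-hard \cite{Va}.
\end{proof}

Thus, unless $\mathrm{FP}=\#\mathrm P$, the multiplicity is not the determinant of an integer matrix that can be written down in polynomial time from $(\Q,\mm,\uu)$. This does not exclude such a formula for a fixed quiver.

\section{Examples, limitations, and beyond}

\subsection{Some examples}

\begin{example}\label{ex:cube}
Take two vertices joined by two parallel arrows, with $\mm=(2,2)$ and $\uu=(1,1)$. The variety is the cone over $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$. Call the initial nodes $a$ (at the target) and $b$ (at the source). The two paths are $(a,\nu_1,b)$ and $(b,\nu_2,a)$. So the diagram is a $4$-cycle, and
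$$\qq=(\nu_1,b,a,\nu_1,\ \nu_2,a,b,\nu_2),\qquad w=s_{\nu_1}s_as_bs_{\nu_2}.$$
The reduced subwords for $w$ occupy the positions $1235$, $1238$, $1268$, $1378$, $1678$ and $4678$. Their complements are the six concurrent vertex maps.

No type $A$ flag variety could be used here. The cone has an isolated singularity of dimension $4$ and multiplicity $6$. A generic singularity of a type $A$ Schubert variety is, up to a smooth factor, a quadric cone or a cone of rank one matrices \cite{Co}. In dimension $4$ these have multiplicity at most $3$.
\end{example}

\begin{example}
Take three sources with one arrow each into a common target, with $\mm=(3,2,2,2)$ and $\uu=(2,1,1,1)$, the target listed first. All four vertices are essential and satisfy $m_\gamma=v'_\gamma$. So the ring is Gorenstein, in agreement with the palindromic $h$-polynomial computed in \cite{Li}.
\end{example}

\begin{example}
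Let $\Q$ have no oriented cycles, and number the arrows so that at each vertex the incoming arrows precede the outgoing ones. Let $R_\gamma$ be the sum of the incoming images, and let $K_\gamma$ be the intersection of the outgoing kernels. By Lemma \ref{lem:track}, $\dim R_\gamma$ and $\dim(R_\gamma\cap K_\gamma)$ are constant on strata. So the variety of representations in which all paths of length two vanish is a union of strata. Its components are known to have rational singularities \cite{KL}. By Corollary \ref{cor:criterion} they are Kazhdan--Lusztig varieties, and they degenerate to subword complexes.
\end{example}

\begin{example}
Let $\Q$ be of type $A$, with any orientation and with arrows numbered from left to right. By Lemma \ref{lem:track}, the right filtrations of \cite{CdS} of all left truncations of $X$ are tracked. Their dimensions determine $X$ up to isomorphism \cite[\S4]{CdS}. So every orbit is a union of strata, and every orbit closure is some $\Omega_\tau$. We recover the fact that type $A$ quiver loci are Kazhdan--Lusztig varieties \cite{KR,XZ}, although in general for a different group.
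\end{example}

\subsection{Limitations}
The two most natural extensions of our theorems are false.

First, Theorem \ref{thm:rank}(b) does not hold for arbitrary sets of blocks. Take one target of dimension $3$ and many sources of dimension $1$, and impose rank at most $2$ on the dependent triples of a rank $3$ matroid. The realization space of the matroid is open in the resulting variety. By Mn\"ev's universality theorem \cite{Mn}, a component can be non-normal, so it need not be a Kazhdan--Lusztig variety.

Second, not every orbit closure of every quiver is a Kazhdan--Lusztig variety. Zwara \cite{Zw} found an orbit closure for the Kronecker quiver that is neither unibranch nor Cohen--Macaulay.

\subsection{Some questions}
We have given explicit equations only for the loci of Definition \ref{def:interval}, and we have not treated Dynkin orbit closures beyond type $A$.

\smallskip
\noindent{\bf Question}: Does every $\Omega_\tau$ have a Gr\"obner basis consisting of minors of block matrices in the $X^{(k)}$?

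\smallskip
\noindent{\bf Question}: Is every orbit closure for a quiver of type $D$ or $E$, up to smooth factors, a Kazhdan--Lusztig variety of some Kac--Moody group?

\end{document}
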